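# The $p$-adic monodromy of Prym varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We determine the $p$-adic monodromy group of the family of unramified cyclic covers of degree $N$, prime to $p$, of curves of genus $g\geq 2$ in characteristic $p$. It is as large as the functional equation of the $L$-functions allows. For an arbitrary Galois group of order prime to $p$, we obtain the same result up to finite index on a distinguished component of the moduli space. We also show that, for $g\geq 5$, the cyclic covers with non-ordinary Prym variety form exactly $\lfloor N/2\rfloor$ irreducible divisors.

## Introduction

This paper extends the monodromy theorems of Igusa and Ekedahl to Prym varieties. The setting is as follows. Let $p$ be an odd prime and $G$ a cyclic group of order $N$ prime to $p$. Let $\mathcal H$ be the moduli stack, in characteristic $p$, of connected étale $G$-covers $Y\to X$ of smooth curves of genus $g\geq2$. By a theorem of Nakajima [Na], $Y$ is ordinary for a general point of $\mathcal H$. Over the ordinary locus, the groups $H^1(Y,\mathbf Z_p)$ form a local system. It is the sum of $H^1(X,\mathbf Z_p)$ and of a Prym part, which is free of rank $g-1$ over $\Lambda=\mathbf Z_p[G]/(\sum_{\kappa\in G}\kappa)$. The problem is to find its monodromy group $\Gamma$.

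For $N=1$ the answer is $\mathrm{GL}_g(\mathbf Z_p)$. This is due to Igusa for elliptic curves and to Ekedahl [Ek] in general. There are analogous theorems for abelian varieties [FC], for Hilbert modular varieties [Ri], and for the $p$-rank strata of $\mathcal M_g$ [AP].

For $N\geq2$, the complex and $\ell$-adic monodromy has been studied by Looijenga [Lo] and Rains [Rai]. The $p$-adic local system has half the rank and does not lift to characteristic zero, and I know of no earlier determination of its monodromy. We prove that, for every $g\geq2$,
$$\Gamma=\mathrm{GL}_g(\mathbf Z_p)\times\{\gamma\in \mathrm{GL}_{g-1}(\Lambda):\ \det\gamma\in G\cdot(\Lambda^+)^\times\},$$
where $\Lambda^+$ is the subring fixed by $\kappa\mapsto\kappa^{-1}$. For double covers this is $\mathrm{GL}_g(\mathbf Z_p)\times\mathrm{GL}_{g-1}(\mathbf Z_p)$.

A related question concerns the locus where the Prym variety is not ordinary. It is governed by the torsion points on Raynaud's theta divisor [Ray]. For double covers, Ozman and Pries [OP] showed that it is non-empty of codimension one. We find its irreducible components for all $N$ when $g\geq5$.

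We now describe the sections.

Section 1 introduces the monodromy group, for any group $G$ of order prime to $p$, and bounds it from above by means of the functional equation.

Section 2 treats curves all of whose components are rational. Sliding a node along such a curve realizes the Nielsen moves of a free group. As in the work of Grunewald and Lubotzky [GL], these moves act by elementary matrices. This reduces the problem to determinants.

Section 3 is a local study in genus $2$, near a supersingular elliptic curve with two points identified. The Hasse–Witt determinants of all characters vanish there. We show that their zero divisors have distinct tangents, except for inverse characters, and we compute the inertia along each divisor. The use of local monodromy at a supersingular point goes back to Igusa and Ribet.

Section 4 proves the monodromy theorem. Artin induction then gives a version for non-cyclic groups.

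Section 5 treats the non-ordinary locus, and Section 6 gives two applications. The cases that remain open, among them $p=2$, are listed at the end.

## 1. Étale covers and their $p$-adic cohomology

Throughout, $p$ is odd, $k=\overline{\mathbf F}_p$, $g\geq2$, and $G$ is a finite group of order prime to $p$.

### 1.1. The monodromy group

Let $\overline{\mathcal H}=\overline{\mathcal H}_g(G)$ be the stack over $k$ of connected étale $G$-torsors $Y\to X$, with $X$ a stable curve of genus $g$. It is étale over $\overline{\mathcal M}_g$, hence smooth. The open substack $\mathcal H$ where $X$ is smooth is dense. If $G$ is cyclic, $\mathcal H$ is irreducible, because the moduli stack of curves with symplectic level structure is irreducible [DM] and the symplectic group is transitive on primitive vectors.

Let $\pi$ be the universal family of the curves $Y$. We call $Y$ *ordinary* if Frobenius is bijective on $H^1(Y,\mathcal O_Y)$. By the Artin–Schreier sequence, $V=R^1\pi_*\mathbf Z_p$ is lisse on the ordinary locus $\overline{\mathcal H}{}^{\rm ord}$. More precisely, if $\varepsilon$ is a central idempotent of $\mathbf Z_p[G]$, then $\varepsilon V$ is lisse wherever Frobenius is bijective on $\varepsilon R^1\pi_*\mathcal O$.

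Fix a connected component of $\overline{\mathcal H}{}^{\rm ord}$. Its *monodromy group* is the image $\Gamma\subset\mathrm{Aut}_G(V)$ of its fundamental group. Since the component is smooth, removing the singular curves does not change $\Gamma$. We may therefore produce elements of $\Gamma$ from any connected family of ordinary covers in the component, even a family of singular curves.

### 1.2. Determinants

Put $W=\mathbf Z_p[\mu_{|G|}]$. The ring $\mathbf Z_p[G]$ is a product of matrix algebras over unramified extensions of $\mathbf Z_p$. Let $Z$ be its centre. An element $z\in Z^\times$ is a Galois-equivariant family $(z_\rho)$ of elements of $W^\times$, indexed by the irreducible representations of $G$. Equivalently, it is a Galois-equivariant homomorphism from the character ring of $G$ to $W^\times$.

We define $\bar z$ by $\bar z_\rho=z_{\rho^\vee}$, and write $Z^+$ for the subring fixed by this involution. For $\kappa\in G$, put $[\kappa]=(\det\rho(\kappa))_\rho$.

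For $\gamma\in\mathrm{Aut}_G(V)$, let $\det\gamma\in Z^\times$ be the family of its determinants on the modules $V_\rho=\mathrm{Hom}_G(\rho,V\otimes W)$. We denote the kernel of $\det$ by $\mathrm{SL}(V)$, and we set
$$\Gamma_{\max}=\{\gamma\in\mathrm{Aut}_G(V):\ \det\gamma/\overline{\det\gamma}\in[G]\}.$$

**Proposition 1.2.1.** *We have $\Gamma\subset\Gamma_{\max}$. The same holds for the arithmetic monodromy group over any finite field of definition of the component.*

*Proof.* The group $\Gamma_{\max}$ is closed. By the Chebotarev theorem, it suffices to treat the Frobenius element of an ordinary cover $Y\to X$ of smooth curves over a finite field $\mathbf F_Q$.

Let $\rho\neq1$ have dimension $n$. The eigenvalues of Frobenius on the $\rho$-part of $H^1_{\rm cris}(Y)$ are the $2(g-1)n$ inverse roots of an unramified Artin $L$-function. By the functional equation [De], their product is $Q^{(g-1)n}\det\rho(\kappa)$. Here $\kappa\in G^{\rm ab}$ is the Artin symbol of the canonical class or its inverse, according to conventions. In particular $\kappa$ does not depend on $\rho$.

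The eigenvalues that are units are those on $V_\rho$. Since $Y$ is ordinary, duality shows that the others are the numbers $Q/\beta$, with $\beta$ an eigenvalue on $V_{\rho^\vee}$. Comparing unit parts, we see that the quotient of the determinants on $V_\rho$ and $V_{\rho^\vee}$ is $\det\rho(\kappa)$. ∎

**Remark 1.2.2.** Let $G$ be cyclic, so that $Z=\mathbf Z_p[G]$ and $[\kappa]=\kappa$. If $z/\bar z=\kappa\in G$, then $\kappa$ is a square in $G$. For even order, this is seen by evaluating the quadratic character. Hence $\det\Gamma_{\max}=G\cdot(Z^+)^\times$, and $\Gamma_{\max}$ is the group displayed in the introduction.

### 1.3. Hasse–Witt determinants

Let $G$ be cyclic. We identify characters with values in $W^\times$ with their reductions modulo $p$. For a character $\chi$, let $h_\chi$ be the determinant of the linearized Frobenius
$$(F^*R^1\pi_*\mathcal O)_\chi\longrightarrow(R^1\pi_*\mathcal O)_\chi .$$
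It is a section of a line bundle on $\overline{\mathcal H}$. The curve $Y$ is ordinary exactly when no $h_\chi$ vanishes.

**Lemma 1.3.1.** *On $\mathcal H$, the sections $h_\chi$ and $h_{\chi^{-1}}$ have the same zeros.*

*Proof.* We may assume $\chi\neq1$. Let $\eta$ be the $\chi$-eigensheaf of $Y^{(p)}\to X^{(p)}$, and let $B=F_*\mathcal O_X/\mathcal O_{X^{(p)}}$. The kernel of Frobenius on $H^1(\eta)$ is $H^0(B\otimes\eta)$. The bundle $B$ has slope $g-1$ and satisfies $B\simeq B^\vee\otimes\Omega^1$ ([Ray, §4.1]; see also [To, §1.2]). So $h^0(B\otimes\eta)=h^1(B\otimes\eta)=h^0(B\otimes\eta^{-1})$. ∎

## 2. Totally degenerate curves

### 2.1. Nielsen moves

Let $X_0$ be the curve obtained from $\mathbf P^1$ by identifying $g$ pairs $(a_i,b_i)$ of distinct points. The fundamental group of its dual graph is the free group $\mathsf F$ on $x_1,\dots,x_g$, where $x_i$ leaves through $a_i$ and returns through $b_i$.

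A surjection $\alpha:\mathsf F\to G$ defines a torsor $Y_\alpha\to X_0$. All components of $Y_\alpha$ are rational, so $Y_\alpha$ is ordinary. The dual of $H^1(Y_\alpha,\mathbf Z_p)$ is
$$T=(\ker\alpha)^{\rm ab}\otimes\mathbf Z_p .$$
We let $\Gamma$ act on $T$ by duality. Let $\mathcal N\subset\mathrm{Aut}(\mathsf F)$ be the group generated by the moves $x_i\mapsto x_j^{\pm1}x_i$ and $x_i\mapsto x_ix_j^{\pm1}$, for $i\neq j$.

**Lemma 2.1.1.** *Let $\varphi\in\mathcal N$. Then $Y_\alpha$ and $Y_{\alpha\circ\varphi}$ lie in the same component of $\overline{\mathcal H}{}^{\rm ord}$. If $\alpha\circ\varphi=\alpha$, the automorphism of $T$ induced by $\varphi$ belongs to $\Gamma$.*

*Proof.* Let $a_i$ vary while the other points stay fixed. This gives a family $\mathbf P^1\to\overline{\mathcal M}_{0,2g}\to\overline{\mathcal M}_g$ through $X_0$.

Every finite cover of the dual graph of $X_0$ defines an étale cover of the whole family: take copies of the family of genus $0$ curves and glue them along the marked sections. So $Y_\alpha$ extends over the family, with ordinary fibres. The cohomology classes coming from the graph extend as well, and they trivialize $V$ on $\mathbf P^1$.

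The fibres at $a_i=a_j$ and at $a_i=b_j$ are the same stable curve. In both, a new line meets the main component at $a_j$, $b_j$ and $b_i$. Call these three edges $e_1,e_2,e_3$, oriented from the main component to the new line. The two markings of the dual graph give
$$(x_j,x_i)=(e_1e_2^{-1},\,e_1e_3^{-1})\quad\text{and}\quad(x_j,x_i)=(e_1e_2^{-1},\,e_2e_3^{-1}).$$
They differ by the move $x_i\mapsto x_j^{-1}x_i$. Varying $b_i$ gives the moves on the right in the same way.

Thus each move is realized by a path in $\overline{\mathcal H}{}^{\rm ord}$. Parallel transport along this path is the isomorphism which the move induces on the abelianized kernels. It remains to compose these paths. ∎

### 2.2. The special linear group

**Proposition 2.2.1.** *Suppose that $\alpha(x_g)=1$. Then the monodromy group of the component containing $Y_\alpha$ contains $\mathrm{SL}(V)$.*

*Proof.* Let $M$ be the free left $\mathbf Z_p[G]$-module on $e_1,\dots,e_g$. Define $d:\mathsf F\to M$ by $dx_i=e_i$ and $d(uv)=du+\alpha(u)\,dv$. The chain complex of the dual graph of $Y_\alpha$ identifies $T$ with the kernel of
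$$\partial:M\to\mathbf Z_p[G],\qquad e_i\mapsto\alpha(x_i)-1.$$
This kernel is spanned over $\mathbf Z_p$ by the $dw$ with $w\in\ker\alpha$. An automorphism $\varphi$ preserving $\alpha$ acts on $M$ by $e_i\mapsto d\varphi(x_i)$.

Let $\mathsf F_1$, $M_1$, $T_1$ be the corresponding objects for $x_1,\dots,x_{g-1}$, and let $P=\mathbf Z_p[G]e_g$. Then $T=T_1\oplus P$, and $\alpha$ is surjective on $\mathsf F_1$.

For $w\in\mathsf F_1\cap\ker\alpha$, the automorphism $x_g\mapsto x_gw$ fixes $T_1$ and sends $e_g$ to $e_g+dw$. Since $\Gamma$ is closed, it contains $1+\mathrm{Hom}_G(P,T_1)$.

For $i<g$, the automorphism $x_i\mapsto x_ix_g$ sends $e_i$ to $e_i+\alpha(x_i)e_g$. For $u\in\mathsf F_1$, the automorphism $x_g\mapsto ux_gu^{-1}$ sends $e_g$ to $\alpha(u)e_g$. Conjugating the former by the latter and passing to the closure, we obtain all of $1+\mathrm{Hom}_G(M_1,P)$. The image of $\partial$ is projective, so $T_1$ is a direct summand of $M_1$. Hence $\Gamma$ contains $1+\mathrm{Hom}_G(T_1,P)$.

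These two unipotent groups are products over the simple factors $M_n(O)$ of $\mathbf Z_p[G]$. Under Morita equivalence, a factor gives the two off-diagonal blocks for a decomposition $O^m\oplus O^n$. Here $m=g-1$ for the trivial representation, and $m=(g-2)n$ otherwise.

If $m>0$, the two blocks and their commutators give all elementary matrices, hence $\mathrm{SL}_{m+n}(O)$. If $m=0$, then $g=2$, $G$ is cyclic and $n=1$, so there is nothing to prove. ∎

## 3. Local study in genus 2

In this section $g=2$ and $G$ is cyclic, with a fixed generator $\kappa_0$.

### 3.1. The first-order computation

Let $E_0$ be a supersingular elliptic curve with invariant differential $\omega$. Let $u$ be a local parameter at the origin $o$ with $\omega=(1+O(u))\,du$. Let $\beta$ be a form with polar part $du/u^2$ at $o$ and no other pole. We write $C$ for the relative Cartier operator.

**Lemma 3.1.1.** *We have $C\beta=b\,\omega^{(p)}$ with $b\neq0$.*

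*Proof.* The form $C\beta$ is regular, and $C\omega=0$. The map $C$ on $H^0(\Omega^1(2o))=\langle\omega,\beta\rangle$ is dual to the Frobenius map $H^1(\mathcal O(-o))\to H^1(\mathcal O(-2o))$.

If that map were zero, there would be a function $f=u^{-p}+O(u^2)$, regular away from $o$. Then $df$ would be regular and would vanish at $o$, so $df=0$. Thus $f$ would be the $p$-th power of a function with a single simple pole, which is impossible. ∎

Let $E$ be the universal deformation of $E_0$ over $k[[t]]$, and lift $\omega$ to $E$. The Hasse invariant has a simple zero [KM, 12.4], so we may suppose $C\omega=t\,\omega^{(p)}$. Choose disjoint sections $x,y$ of $E$. Choose formal parameters $u$ at $x$ and $v$ at $y$, normalized by $\omega$ as above.

Put $R=k[[t,q]]$, with maximal ideal $\mathfrak m$. Over $R/\mathfrak m^2$, glue $E-\{x,y\}$ to the formal node $uv=q$. This is a deformation of $E_0/(x\sim y)$. We lift it in any way to a stable curve $\mathcal X$ over $R$. The locus of singular fibres has an equation congruent to $q$ modulo $\mathfrak m^2$.

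Sending the loop of the dual graph to $\kappa_0$ defines a $G$-torsor on the closed fibre. It extends uniquely to a torsor $\mathcal Y\to\mathcal X$.

The next formula is a counterpart, for Frobenius, of Fay's expansion of periods near a node [Fa].

**Proposition 3.1.2.** *Let $\chi$ be any character of $G$, and put $\zeta=\chi(\kappa_0)$. Up to a unit,*
$$h_\chi\equiv t-b\,(\zeta+\zeta^{-1})\,q\pmod{\mathfrak m^2}.$$

*Proof.* By duality we may use the Cartier operator on the eigenspaces of $H^0(\omega_{\mathcal Y/R})$. This exchanges $\zeta$ and $\zeta^{-1}$, which does not affect the formula. We work modulo $\mathfrak m^2$. The Frobenius twist of the family is then constant.

An eigenform is a form $\phi$ on $E-\{x,y\}$ for which there is a section
$$\psi=\Big(c+\sum_{i\geq1}a_iu^i+\sum_{i\geq1}a_i'v^i\Big)\frac{du}u$$
of the dualizing sheaf of the node, with $\phi=\psi$ near $x$ and $\phi=\zeta\psi$ near $y$. Here $uv=q$ and $du/u=-dv/v$.

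We look for a solution with $c=0$ and $\phi\equiv\omega$ modulo $q$. Then $a_1\equiv1$ and $a'_1\equiv-\zeta^{-1}$ modulo $\mathfrak m$. The only remaining condition is that $\phi$ have polar parts $-\zeta^{-1}q\,du/u^2$ at $x$ and $-\zeta q\,dv/v^2$ at $y$. So we can take
$$\phi=\omega-q(\zeta^{-1}\beta_x+\zeta\beta_y),$$
where $\beta_x,\beta_y$ are the translates of $\beta$. By Lemma 3.1.1 and translation invariance,
$$C\phi=\big(t-b(\zeta+\zeta^{-1})q\big)\,\omega^{(p)}.$$

For $\chi\neq1$ the eigenspace has rank one, and this proves the formula. For $\chi=1$, complete $\phi$ to a basis with a form having residue $1$ at the node of the closed fibre. The Cartier operator preserves this residue. The matrix is therefore triangular, and its second diagonal entry is a unit. ∎

**Corollary 3.1.3.** *Each $h_\chi$ defines a regular curve $S_\chi\subset\mathrm{Spec}\,R$, on which $q$ is a uniformizer. We have $S_\chi=S_{\chi^{-1}}$. If $\chi'\neq\chi^{\pm1}$, then $S_\chi$ and $S_{\chi'}$ meet transversally.*

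*Proof.* The element $\zeta+\zeta^{-1}$ determines $\zeta$ up to inversion. This gives the first and last assertions. The fibre of $\mathcal X$ at the generic point of $S_\chi$ is smooth, so Lemma 1.3.1 gives the second. ∎

### 3.2. Inertia along $S_\chi$

Let $K$ be the fraction field of $R$. The cover $\mathcal Y_K$ is ordinary, so the Galois group of $K$ maps to $\Gamma$. Let $I_\chi$ be an inertia group at the generic point of $S_\chi$, that is, the Galois group of the fraction field of a strict henselization.

The ring $Z^+$ is a product of local rings. They are indexed by the classes of characters under $\chi\mapsto\chi^p$ and $\chi\mapsto\chi^{-1}$. Let $Z^+_\chi$ be the factor attached to the class of $\chi$.

**Proposition 3.2.1.** *For $\chi\neq1$, the image of $I_\chi$ under $\det$ is the direct factor $(Z^+_\chi)^\times$ of $(Z^+)^\times$.*

*Proof.* By §1.1 and Corollary 3.1.3, $I_\chi$ acts trivially on $V_{\chi'}$ when $\chi'$ is not in the class of $\chi$. This includes $\chi'=1$.

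Let $O$ be the factor of $\mathbf Z_p[G]$ through which $\chi$ factors, and let $r$ be its degree over $\mathbf Z_p$. For $i\in\mathbf Z/r$, let $\tau_i:O\to W(k)$ be the embedding inducing $\chi^{p^i}$. Let $s$ be the least positive integer with $\chi^{p^s}=\chi^{\pm1}$. Then $r=s$ or $r=2s$. The ring $Z^+_\chi$ projects isomorphically onto the unramified subring $O^+\subset O$ of degree $s$.

The $O$-part of $V$ has rank one. We must study the character $\nu:\mathrm{Gal}(K^{\rm sep}/K)\to O^\times$ which it defines.

*Step 1: equations for $\nu$.* The closed fibre of $\mathrm{Pic}^0(\mathcal Y/R)$ is an extension of $E_0\otimes\mathbf Z[G]$ by $\mathbf G_m$, and $G$ acts trivially on $\mathbf G_m$. So the $O$-part of the $p$-power torsion is a $p$-divisible group over $R$ which deforms $E_0[p^\infty]\otimes O$.

The universal $O$-linear deformation of this group has parameters $T_i$, for $i\in\mathbf Z/r$. Its display has a basis $e_i,e_i'$ on which $O$ acts through $\tau_i$, with
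$$Fe_{i-1}=[T_i]\,e_i+e_i',\qquad Fe'_{i-1}=p\,e_i$$
(see [Zi, §2.2] and [GO]). We also write $T_i$ for the image of this parameter in $\mathfrak m$. The $e_i$ form a basis of the Lie algebra, so $T_i$ is a unit multiple of $h_{\chi^{p^i}}$. Corollary 3.1.3 then gives:

* if $s\mid i$, then $T_i$ is a unit of $R$ times $h_\chi$;
* otherwise, $T_i$ restricts to a uniformizer of $S_\chi$.

Over the perfect closure of $K$, the display gives the $O$-part of $H^1_{\rm cris}$. Let $\sigma$ be the Witt vector Frobenius. The unit-root part has the basis $m_i=e_i+u_i^{-1}e'_i$, where the $u_i$ are determined by successive approximation from
$$u_i=[T_i]+p\,\sigma(u_{i-1})^{-1}.$$
Indeed, $Fm_{i-1}=u_im_i$. Modulo $p^2$ we have $u_i\equiv[T_i](1+p[a_i])$, with $a_i=1/(T_iT_{i-1}^p)$.

Étale cohomology consists of the vectors fixed by $F$ over $\bar K$. A generator is $\sum y_im_i$, with units $y_i$ satisfying $y_i=u_i\sigma(y_{i-1})$. Galois multiplies $y_i$ by $\tau_i(\nu)$. Modulo $p^2$, write $y_i=[z_i](1+p[\xi_i])$ and $\nu=[\nu_0](1+p\nu_1)$. Then
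$$z_i=T_i\,z_{i-1}^p,\qquad \xi_i=a_i+\xi_{i-1}^p. \tag{1}$$
Galois multiplies $z_i$ by $\tau_i(\nu_0)$ and adds $\tau_i(\nu_1)$ to $\xi_i$.

*Step 2: the tame part.* From (1) we get
$$z_0^{1-p^r}=\prod_{i=0}^{r-1}T_{-i}^{\,p^i}.$$
The right side has valuation $(p^r-1)/(p^s-1)$ along $S_\chi$. Hence $\nu_0(I_\chi)=\mathbf F_{p^s}^\times$.

The same computation for $\chi^{-1}$ gives the same valuation. So $V_\chi$ and $V_{\chi^{-1}}$ define the same character of $I_\chi$ modulo $p$. Their quotient has order prime to $p$ by Proposition 1.2.1, so it is trivial on $I_\chi$. It follows that $\det I_\chi\subset(Z^+_\chi)^\times$, and that $\nu(I_\chi)\subset(O^+)^\times$.

*Step 3: the wild part.* For $c\in O/p$, put $\xi=\sum_i\tau_i(c)\xi_i$. By (1),
$$\xi-\xi^p=a(c),\qquad\text{where}\quad a(c)=\sum_i\frac{\tau_i(c)}{T_i\,T_{i-1}^p}\in K.$$
Galois adds $\mathrm{Tr}(c\nu_1)$ to $\xi$. Suppose that $\mathrm{Tr}(c\nu_1)$ vanishes on $I_\chi$. Then this equation has a solution in the fraction field of the strict henselization. We claim that
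$$\sum_{i\equiv1\ (\mathrm{mod}\ s)}\lambda_i\,\tau_i(c)=0 \tag{2}$$
for certain $\lambda_i\in k^\times$ independent of $c$.

If $s=1$, then $h_\chi^{p+1}a(c)$ lies in $R$. Its value at the closed point has the form of the left side of (2). If that value were non-zero, $a(c)$ would have a pole of order $p+1$ along $S_\chi$. But a pole of $\xi-\xi^p$ has order divisible by $p$.

If $s>1$, the terms with $i\equiv1 \pmod s$ have poles of order at most $p$, and the others have at most simple poles. The restriction of $h_\chi^p\,a(c)$ to $S_\chi$ is an element of $k((q))$ with at most a simple pole. Its coefficient of $q^{-1}$ has the form of the left side of (2). This restriction is also that of $-(h_\chi\xi)^p$. It is therefore a $p$-th power in a separable extension of $k((q))$, hence in $k((q))$. So the coefficient of $q^{-1}$ vanishes, and the claim follows.

If $r=s$, equation (2) forces $c=0$. If $r=2s$, it has at most $p^s$ solutions. In both cases the annihilator of $\nu_1(I_\chi)$ for the trace form has at most $p^{r-s}$ elements. By Step 2, $\nu_1(I_\chi)$ lies in $O^+/p$, so it equals $O^+/p$.

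Thus the closed subgroup $\nu(I_\chi)\subset(O^+)^\times$ surjects onto $(O^+/p^2)^\times$. Since $p$ is odd, it is all of $(O^+)^\times$. ∎

## 4. The monodromy theorem

### 4.1. The case $g=2$

**Proposition 4.1.1.** *If $G$ is cyclic and $g=2$, then $\det\Gamma=G\cdot(Z^+)^\times$.*

*Proof.* Write $Z=\mathbf Z_p\times\Lambda$. By Proposition 3.2.1, $\det\Gamma$ contains $\{1\}\times(\Lambda^+)^\times$. Each $\kappa\in G$ is an automorphism of every point of $\mathcal H$. It therefore defines an element of $\Gamma$, whose determinant is $\kappa$.

By Proposition 1.2.1 and Remark 1.2.2, it remains to show that $\det\Gamma$ surjects onto the first factor $\mathbf Z_p^\times$. Take a fixed ordinary elliptic curve with a connected $G$-torsor. Attach to it a varying ordinary elliptic curve with the trivial torsor. Igusa's theorem [KM, 12.6] gives the surjectivity. ∎

### 4.2. Passage to higher genus

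Let $G$ be arbitrary and $g\geq3$. Suppose that $\alpha:\mathsf F\to G$ is surjective and $\alpha(x_{g-1})=\alpha(x_g)=1$. Let $\Gamma$ be the monodromy group of the component containing $Y_\alpha$.

For a cyclic subgroup $A\subset G$ and $z\in\mathbf Z_p[A]^\times$, let $i_A(z)\in Z^\times$ be the composite of $z$ with the restriction of characters from $G$ to $A$.

**Lemma 4.2.1.** *The group $\det\Gamma$ contains $i_A\big(A\cdot(\mathbf Z_p[A]^+)^\times\big)$ for every cyclic subgroup $A$.*

*Proof.* Let $S$ be the stack of ordinary covers $Y_2\to X_2$ in $\mathcal H_2(A)$, together with a point of $Y_2$. It is smooth and proper over $\mathcal H_2(A)^{\rm ord}$, with connected fibres. So its fundamental group surjects onto that of the base.

Let $Y_1\to X_1$ be the totally degenerate $G$-cover of genus $g-2$ defined by $\alpha(x_1),\dots,\alpha(x_{g-2})$. Mark a smooth point of $Y_1$. Glue $X_1$ to $X_2$, and glue $Y_1$ to the $G$-torsor induced from $Y_2$, using the marked points. This gives a morphism $S\to\overline{\mathcal H}{}^{\rm ord}$.

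We check that it lands in the component of $Y_\alpha$. Since $\mathcal H_2(A)$ is irreducible, the genus $2$ cover specializes to the totally degenerate cover with data $(\kappa,1)$, where $\kappa$ generates $A$. Smoothing the separating node gives a cover as in §2.1, with data
$$(\alpha(x_1),\dots,\alpha(x_{g-2}),\kappa,1).$$
The first $g-2$ entries generate $G$, so Nielsen moves carry this tuple to $\alpha$. Lemma 2.1.1 applies.

On $S$, the sheaf $V$ has a filtration with three graded pieces. They are the cohomology of a constant graph, the constant sheaf $H^1(Y_1,\mathbf Z_p)$, and $\mathrm{Ind}_A^GH^1(Y_2,\mathbf Z_p)$. The lemma follows from Frobenius reciprocity and Proposition 4.1.1. ∎

**Theorem 4.2.2.** *Let $p$ be odd, let $G$ be cyclic of order prime to $p$, and let $g\geq2$. Then $\Gamma=\Gamma_{\max}$. That is,*
$$\Gamma=\mathrm{GL}_g(\mathbf Z_p)\times\{\gamma\in \mathrm{GL}_{g-1}(\Lambda):\ \det\gamma\in G\cdot(\Lambda^+)^\times\}.$$
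*The arithmetic monodromy group over any finite field of characteristic $p$ is the same.*

*Proof.* Let $\alpha$ send $x_1$ to a generator and the other $x_i$ to $1$. Propositions 2.2.1 and 1.2.1 give $\mathrm{SL}(V)\subset\Gamma\subset\Gamma_{\max}$. The determinants of $\Gamma$ and $\Gamma_{\max}$ agree by Proposition 4.1.1 if $g=2$, and by Lemma 4.2.1 with $A=G$ if $g\geq3$. The arithmetic group lies between $\Gamma$ and $\Gamma_{\max}$. ∎

### 4.3. Complement: arbitrary Galois groups

**Theorem 4.3.1.** *Let $G$ be any finite group of order prime to $p$, and let $g$ and $\alpha$ be as in §4.2. On the component containing $Y_\alpha$ we have $\mathrm{SL}(V)\subset\Gamma\subset\Gamma_{\max}$. The quotient $\Gamma_{\max}/\Gamma$ is a finite abelian group killed by $|G|^2$. In particular the index is prime to $p$.*

*Proof.* The inclusions are Propositions 2.2.1 and 1.2.1. By Artin's induction theorem [Is, Theorem 5.21], there are integers $n_A$, indexed by the cyclic subgroups, with
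$$|G|\cdot1_G=\sum_An_A\,\mathrm{Ind}_A^G1_A .$$
Let $z\in(Z^+)^\times$, and put $z_A=z\circ\mathrm{Ind}_A^G\in(\mathbf Z_p[A]^+)^\times$. The projection formula gives $z^{|G|}=\prod_Ai_A(z_A)^{n_A}$. This lies in $\det\Gamma$ by Lemma 4.2.1.

The $|G|$-th power of any element of $\det\Gamma_{\max}$ lies in $(Z^+)^\times$. So the quotient is killed by $|G|^2$. It is finite because every closed subgroup of $Z^\times$ is topologically finitely generated. ∎

## 5. The non-ordinary locus

Let $G$ be cyclic of order $N$, and let $D_\chi\subset\mathcal H$ be the divisor of $h_\chi$. By the Prym variety we mean the identity component of the kernel of the norm $J_Y\to J_X$. It fails to be ordinary exactly on $\bigcup_{\chi\neq1}D_\chi$.

### 5.1. Preliminaries

Let $\lambda$ be the Hodge class of $X$, and let $\ell\neq p$ be a prime. We use three facts.

**(a)** For $g\geq3$, any two points of $\mathcal M_g$ lie on a complete irreducible curve, and $\lambda$ has positive degree on such a curve. Indeed, the Satake compactification is projective, $\lambda$ is ample on it, and its boundary has codimension at least two.

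**(b)** For $g\geq5$, the space $H^2(\mathcal H,\mathbf Q_\ell(1))$ is spanned by $\lambda$.

To see this, note that $\mathcal H$ is the complement of a relative normal crossings divisor in a smooth proper stack over $\mathbf Z[1/N]$ [ACV]. So its Betti numbers are those of the complex fibre. By Putman's theorem [Pu], for $g\geq5$, a finite-index subgroup of the mapping class group containing the Torelli group has second Betti number $1$. This applies to the stabilizer of a surjection $H_1(X,\mathbf Z)\to G$. Finally, $\lambda\neq0$ by (a).

**(c)** The divisor of the Hasse–Witt determinant on $\mathcal M_3$ is integral.

On $\mathcal A_3$ this divisor is irreducible [CO]. It has multiplicity one, since it has a simple zero on a family $E\times E'\times E''$ with $E',E''$ fixed and ordinary. The Torelli map is injective on geometric points and étale off the hyperelliptic divisor. The general point of the hyperelliptic divisor is ordinary, as one sees by degenerating to a chain of ordinary elliptic curves. This proves (c).

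### 5.2. Irreducibility

**Theorem 5.2.1.** *Let $g\geq5$ and $\chi\neq1$. The divisor $D_\chi$ is non-empty, reduced and irreducible. It is contained in $D_{\chi'}$ if and only if $\chi'=\chi^{\pm1}$. Hence the locus of covers with non-ordinary Prym variety has exactly $\lfloor N/2\rfloor$ irreducible components, and $X$ is ordinary at the general point of each.*

*Proof.* Let $\mathcal H^{\rm ct}\subset\overline{\mathcal H}$ be the open substack where $X$ has compact type. Fix a pointed ordinary cover in $\mathcal H_{g-3}(G)$. Attaching a pointed curve of genus $3$ with the trivial torsor gives a morphism
$$j:\mathcal M_{3,1}\to\mathcal H^{\rm ct}.$$
On this family, the $\chi$-part of $H^1(Y,\mathcal O)$ is the sum of a constant part, on which Frobenius is bijective, and of $H^1(\mathcal O)$ of the genus $3$ curve. So the divisor of $j^*h_\chi$ is the pullback $\Delta$ of the divisor in (c). It is integral.

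The image of $j$ lies in one boundary component of $\mathcal H^{\rm ct}$ and misses the others. The section $h_\chi$ does not vanish identically on that component. It does vanish somewhere on the image of $j$, so $D_\chi$ is non-empty.

Let $D$ be an irreducible component of $D_\chi$, and let $\bar D$ be its closure in $\mathcal H^{\rm ct}$. By (b), the class of $\bar D$ is $a\lambda$ plus a combination of boundary classes. By (a), some complete curve in $\mathcal H$ meets $D$ without lying in it. Therefore $a\neq0$.

The effective divisor $j^*\bar D$ is at most $\Delta$. Its class is $a\lambda+a'\psi$ for some $a'$, where $\psi$ is the cotangent class at the marked point. A fibre of $\mathcal M_{3,1}\to\mathcal M_3$ over an ordinary curve misses $\Delta$. On such a fibre $\lambda$ has degree $0$ and $\psi$ has degree $4$. So $a'=0$.

By (a), the class $a\lambda$ is non-zero on $\mathcal M_{3,1}$. Hence $j^*\bar D=\Delta$. Since this holds for every component of $D_\chi$, and $j^*h_\chi$ has divisor $\Delta$, there is only one component and it has multiplicity one.

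By Lemma 1.3.1 we have $D_\chi=D_{\chi^{-1}}$. Conversely, suppose $D_\chi\subset D_{\chi'}$. Attach a fixed ordinary smooth curve of genus $g-2$, with the trivial torsor, to the family of §3.1. This gives a morphism $\mathrm{Spec}\,R\to\overline{\mathcal H}$. Up to units, the pullbacks of the Hasse–Witt determinants are those of Proposition 3.1.2.

Each boundary component through the closed point contains an ordinary member of this family. So, near that point, the zero loci of $h_\chi$ and $h_{\chi'}$ are the closures of $D_\chi$ and $D_{\chi'}$. It follows that $S_\chi\subset S_{\chi'}$, and Corollary 3.1.3 gives $\chi'=\chi^{\pm1}$. ∎

## 6. Applications

### 6.1. Covers of degree divisible by $p$

**Corollary 6.1.1.** *Let $G$ be cyclic of order prime to $p$, acting non-trivially on $M=\mathbf Z/p^m$. For every $g\geq2$, the stack of connected étale $(M\rtimes G)$-covers of smooth curves of genus $g$ over $k$ is irreducible. This applies in particular to the dihedral group of order $2p^m$.*

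*Proof.* The stack is étale over $\mathcal H$, so it is smooth and each of its components meets the preimage of $\mathcal H^{\rm ord}$. The lifts of a cover $Y\to X$ are classified by
$$H^1(X,M)=\mathrm{Hom}_G(T,M),$$
where $T$ is the dual of $H^1(Y,\mathbf Z_p)$. The connected lifts correspond to the surjective homomorphisms.

Over $\mathcal H^{\rm ord}$ this group is $(\mathbf Z/p^m)^{g-1}$. By Theorem 4.2.2, the monodromy acts on it through all of $\mathrm{GL}_{g-1}(\mathbf Z/p^m)$. It is therefore transitive on the surjections. ∎

### 6.2. Class groups

The next statement is a large-field form, for unramified cyclic covers, of the random matrix heuristics of [CEZ].

**Corollary 6.2.1.** *Let $G$ be cyclic, and fix $g\geq2$ and $m\geq1$. Choose $(Y\to X)\in\mathcal H(\mathbf F_Q)$ at random, with weight inverse to the order of its automorphism group. As $Q\to\infty$ through powers of $p$, the law of the $G$-module $J_Y(\mathbf F_Q)[p^m]$ tends to the law of $\ker(1-\gamma\mid T/p^mT)$, where $\gamma$ is Haar distributed in $\Gamma_{\max}$.*

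*Proof.* The non-ordinary covers have proportion $O(1/Q)$. For an ordinary cover, $J_Y(k)[p^m]\simeq T/p^mT$. By Theorem 4.2.2, the arithmetic and geometric monodromy groups are both $\Gamma_{\max}$. The Chebotarev theorem then shows that Frobenius is equidistributed in the image of this group modulo $p^m$. ∎

In particular, the $p^m$-torsion of $J_X(\mathbf F_Q)$ and that of the Prym variety become independent in the limit.

### 6.3. Questions

Three cases are not settled here.

1. For $p=2$, Propositions 1.2.1 and 2.2.1 remain valid. But surjectivity modulo $p^2$ no longer suffices in Proposition 3.2.1, and we have not determined $\det\Gamma$.
2. We do not know whether $D_\chi$ is irreducible for $g\leq4$.
3. For non-cyclic $G$, we have not computed the index in Theorem 4.3.1, nor treated the other components of $\mathcal H$.
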